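\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\p}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Two bites and a small sample:\\ a short proof of the lower bound on $R(3,k)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hefty, Horn, King and Pfender proved that $R(3,k)\ge\left(\frac12+o(1)\right)\frac{k^2}{\log k}$ by overlaying two blow-ups of random graphs. We give a short, self-contained proof of this bound, with the same constant.

The construction is theirs, and the simplification lies in its analysis. A small random sample from a candidate independent set locates a few neighborhoods that account for almost all pairs closed by the deletion rule. A counting argument then shows that the other closed pairs have a negligible effect. The only outside tools are Chernoff's bound and Tur\'an's theorem.
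\end{abstract}

\section{Introduction}

The Ramsey number $R(3,k)$ is the smallest $n$ for which every triangle-free graph on $n$ vertices has an independent set of size $k$. Ajtai, Koml\'os and Szemer\'edi~\cite{AKS} showed that $R(3,k)=O(k^2/\log k)$, and Shearer~\cite{Shearer} sharpened this to $R(3,k)\le(1+o(1))k^2/\log k$. Accounts of the problem can be found in the surveys of Spencer~\cite{Spencer} and Morris~\cite{Morris}.

In the other direction, Erd\H{o}s~\cite{Erdos} obtained $R(3,k)=\Omega(k^2/\log^2k)$ by deleting edges from a random graph, and Kim~\cite{Kim} found the correct order of magnitude with a nibble. Bohman and Keevash~\cite{BK} and Fiz Pontiveros, Griffiths and Morris~\cite{FGM} reached the constant $\frac14$ by tracking the triangle-free process. Campos, Jenssen, Michelen and Sahasrabudhe~\cite{CJMS} raised it to $\frac13$ by starting from a blow-up of a random graph, and conjectured that the true constant is $\frac12$. The lower bound in this conjecture is the subject of this paper.

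\begin{theorem}[Hefty, Horn, King and Pfender~\cite{HHKP}]\label{thm:ramsey}
\[
R(3,k)\ge\left(\frac12+o(1)\right)\frac{k^2}{\log k}.
\]
\end{theorem}

As in~\cite{HHKP}, we work with the corresponding statement about independence numbers.

\begin{theorem}[\cite{HHKP}]\label{thm:main}
Let $\eps>0$. If $n$ is sufficiently large in terms of $\eps$, then some triangle-free graph $G$ on $n$ vertices satisfies
\[
\alpha(G)<(1+\eps)\sqrt{n\log n}.
\]
\end{theorem}

To deduce Theorem~\ref{thm:ramsey}, take $n=\lfloor k^2/(2(1+\eps)^2\log k)\rfloor$. Then $\log n\le2\log k$, so $\alpha(G)<k$ and $R(3,k)>n$.

The construction in~\cite{HHKP} is simple, but its analysis takes some work. The neighborhoods meeting a $k$-set are sorted into four size classes, which are controlled by inclusion--exclusion, a count of dense subgraphs, and McDiarmid's inequality. The edges are then exposed in several stages and in a prescribed order. Harris, Hefty, Horn, King and Pfender~\cite{Short} recently gave a shorter analysis, with three size classes and the edges of only one blow-up, at the price of replacing $\frac12$ by $\frac1{200}$.

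Our proof keeps the constant $\frac12$ and needs neither size classes nor an order of exposure. The size classes are replaced by one sampling argument, Lemma~\ref{lem:sample}. It applies to all $k$-sets at once, and uses a property of the random graph that concerns only sets of about $\log^2n$ vertices. The exposure is replaced by Lemma~\ref{lem:count}, a short estimate for random subsets that treats all kinds of triangles alike. The final union bound then comes down to checking the sign of one continuous function.

Several ingredients come from earlier work. Besides the construction, we take from~\cite{HHKP} the plan of grouping $k$-sets by the sizes of their two projections, and the observation that a large neighborhood forces a small projection. We choose the projections independently, as do K\"uhn, Sauermann, Steiner and Wigderson~\cite{KSSW}, and we use the deletion rule of Andrades, Campos and Morris~\cite{ACM}. Lemma~\ref{lem:count} has two close relatives. One is the comparison of red and blue edge counts in~\cite[Lemma~4.1]{HHKP}. The other is the random splitting in~\cite[Section~5]{ACM}, which separates edges from the paths that close them and gives a bound of similar type, up to a constant factor in the exponent. The proof of Lemma~\ref{lem:sample} is a variant of the leave-one-out argument familiar from geometric sampling; see G\"artner and Welzl~\cite{GW}. No result of these papers is used in the proof.

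\section{The construction of $G$}\label{sec:construction}

We first recall why blow-ups help. The graph we want has density $p$ of order $\sqrt{\log n/n}$. At this density almost every edge of $G(n,p)$ lies in a triangle. In a blow-up of $G(m,p)$, however, two typical vertices have a common neighbor with probability at most $p^2m$, which is small once $m$ is a little smaller than $n$. A single blow-up has large independent sets, and a second blow-up, placed at random, destroys them. Every triangle in the union has two edges from the same blow-up, so it suffices to delete the edges whose ends have a common neighbor in one of the two.

Fix $\eps>0$. Throughout, $n$ is sufficiently large, logarithms are natural, and implicit constants depend only on $\eps$. Set
\[
\ell=\lceil\log n\rceil,\qquad
m=\left\lceil\frac n{\ell^6}\right\rceil,\qquad
p=\frac12\sqrt{\frac{\log n}{n}},\qquad
k=\left\lceil(1+\eps)\sqrt{n\log n}\,\right\rceil,\qquad
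\rho=\frac1{2+\eps}.
\]
The graph $G$ on $[n]$ is defined as follows.
\begin{enumerate}
\item Take disjoint $m$-sets $V_R$ and $V_B$, called red and blue. Let $H$ be the union of two independent copies of $G(m,p)$, one on each set.
\item For each $v\in[n]$, choose $\pi_R(v)\in V_R$ and $\pi_B(v)\in V_B$ uniformly, independently of each other and of all other choices. The preimage of a vertex under $\pi_R$ or $\pi_B$ is a \emph{fiber}.
\item For $c\in\{R,B\}$ and $z\in V_c$, let
\[
N_z=\{v\in[n]:z\pi_c(v)\in E(H)\}.
\]
If $u,v\in N_z$, we call $z$ a \emph{center} of the pair $uv$. A pair is \emph{closed} if it has a center.
\item Join $u$ and $v$ in $G$ if $uv$ is not closed and $\pi_c(u)\pi_c(v)\in E(H)$ for some $c\in\{R,B\}$.
\end{enumerate}

The graph $G$ is triangle-free. Indeed, two edges of any triangle, say $wu$ and $wv$, would arise from the same color $c$. Then $\pi_c(w)$ is a center of $uv$, so $uv$ is not an edge.

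It remains to show that, with high probability, no $k$-set is independent. In Section~\ref{sec:closed} we show that almost all closed pairs of a $k$-set lie inside a few parts of size at most $\rho k$. In Section~\ref{sec:independent} we take a union bound over the possible parts and use the pairs that they separate.

\section{Controlling the closed pairs}\label{sec:closed}

For a set $U$ contained in $V_R$ or in $V_B$, let $D(U)$ be the set of vertices of $H$ with at least two neighbors in $U$.

\begin{lemma}\label{lem:typical}
Let $\cD$ be the event that the following hold.
\begin{enumerate}
\item[(a)] Every fiber has at most $2\ell^6$ vertices.
\item[(b)] Every $z\in V(H)$ satisfies $\deg_H(z)\le2k/\ell^6$ and $|N_z|\le\rho k$.
\item[(c)] $|D(U)|\le2\ell^3$ whenever $U$ is a subset of $V_R$ or of $V_B$ with $|U|\le\ell^2$.
\end{enumerate}
Then $\p(\cD)=1-o(1)$.
\end{lemma}

\begin{proof}
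The $2m$ fiber sizes and the $2m$ degrees are binomial variables with means at least $\ell^6/2$. By Theorem~\ref{thm:chernoff}, with probability at least $1-4me^{-\ell^4/6}=1-o(1)$ every fiber has size at most $(1+1/\ell)n/m$ and every degree is at most $(1+1/\ell)pm$. In that case $|N_z|\le(1+1/\ell)^2pn$ for all $z$. Since $n/m\le\ell^6$, $pm\le k/\ell^6$ and $pn\le k/(2+2\eps)$, this gives (a) and (b).

For (c) we may assume that $|U|=\ell^2$. The vertices outside $U$ belong to $D(U)$ independently, each with probability at most $\ell^4p^2$. So the probability that at least $\ell^3$ of them do is at most $(m\ell^4p^2)^{\ell^3}\le\ell^{-\ell^3}$. There are at most $2m^{\ell^2}\le2e^{\ell^3}$ choices for $U$. Hence, with probability $1-o(1)$, all of them satisfy $|D(U)|\le\ell^3+\ell^2$.
\end{proof}

The next two lemmas are deterministic consequences of $\cD$. We state them for red, and they hold for blue by symmetry. The first is the main step: a few centers account for almost all closed pairs.

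\begin{lemma}\label{lem:sample}
Suppose that $\cD$ holds, and let $I\subseteq[n]$ with $|I|=k$. There is a set $Z\subseteq V_R$ with $|Z|\le2\ell^3$ such that at most $7k^2/\ell$ pairs in $I$ have a center in $V_R\setminus Z$.
\end{lemma}

\begin{proof}
Let $r=\ell^2$. Choose $v_1,\dots,v_r\in I$ independently and uniformly, and put $a_i=\pi_R(v_i)$. For $i<j$ let
\[
Z_{ij}=D\bigl(\{a_h:h\ne i,j\}\bigr),
\]
and let $\cE_{ij}$ be the event that $v_i,v_j\in N_z$ for some $z\in V_R\setminus Z_{ij}$.

By (a), the $a_i$ are distinct except with probability at most $\binom r2\cdot2\ell^6/k\le1/\ell$. Suppose that they are distinct, and let $U=\{a_1,\dots,a_r\}$. If $z$ is responsible for $\cE_{ij}$, then $z$ is adjacent to $a_i$, to $a_j$, and to at most one other vertex of $U$. Thus $z\in D(U)$, and $z$ is responsible for at most three of the events. By (c), at most $6\ell^3$ of the events occur. All $\binom r2$ events are equally likely, so
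\[
\p(\cE_{12})\le\frac{6\ell^3}{\binom r2}+\frac1\ell\le\frac{14}\ell.
\]
Fix values of $v_3,\dots,v_r$ for which the conditional probability of $\cE_{12}$ is at most $14/\ell$. These determine $Z=Z_{12}$, and $|Z|\le2\ell^3$ by (c). Each pair in $I$ with a center in $V_R\setminus Z$ contributes $2/k^2$ to the conditional probability, and the lemma follows.
\end{proof}

We now trim the neighborhoods of these centers to make them disjoint. Let $L=2\ell^3$.

\begin{lemma}\label{lem:parts}
Suppose that $\cD$ holds. Let $A\subseteq I\subseteq[n]$, where $|I|=k$ and $\pi_R$ is injective on $A$. There are disjoint, possibly empty, sets $X_1,\dots,X_L\subseteq I\setminus A$, each of size at most $\rho k$, such that all but at most $8k^2/\ell$ of the pairs in $I$ with a red center lie inside some $X_i$.
\end{lemma}

\begin{proof}
Take $Z$ from Lemma~\ref{lem:sample}. Let $Q$ be the union of the sets $A\cap N_z$ and $N_z\cap N_{z'}$ over all $z\in Z$ and $z'\in Z\setminus\{z\}$. Since $\pi_R$ is injective on $A$, we have $|A\cap N_z|\le\deg_H(z)$. The set $N_z\cap N_{z'}$ is the union of the fibers over $D(\{z,z'\})$. Therefore $\cD$ gives
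\[
|Q|\le L\cdot\frac{2k}{\ell^6}+L^2\cdot2\ell^3\cdot2\ell^6\le\frac k\ell.
\]
The sets $(I\cap N_z)\setminus Q$ with $z\in Z$ are disjoint, avoid $A$, and have size at most $\rho k$ by (b). Take them as the $X_i$, adding empty sets if necessary. A pair in $I$ that has a red center and lies in no $X_i$ either has a center in $V_R\setminus Z$ or meets $Q$. There are at most $7k^2/\ell+k|Q|\le8k^2/\ell$ such pairs.
\end{proof}

\section{Independent sets in $G$ and the proof of Theorem~\ref{thm:main}}\label{sec:independent}

A fixed set $P$ of pairs contains no edge of $H$ with probability about $e^{-p|P|}$. We need nearly the same bound for the event that every edge in $P$ is lost to the deletion rule, given that the rule affects only a few pairs of $P$. The difficulty is that edges in $P$ can cause each other's deletion. The following lemma deals with this.

\begin{lemma}\label{lem:count}
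Let $J$ contain each element of a finite set $\Omega$ independently with probability $p\le\frac12$. Let $P\subseteq\Omega$, and for each $e\in P$ let $\cW_e$ be a family of subsets of $\Omega\setminus\{e\}$, each of size at most two. For $S\subseteq\Omega$, put
\[
C(S)=\{e\in P:W\subseteq S\text{ for some }W\in\cW_e\}.
\]
Then for all $M\ge|P|$ and $0<\theta\le1$,
\[
\p\bigl(J\cap P\subseteq C(J)\text{ and }|C(J)|\le\theta^5M\bigr)\le\exp\bigl(-p|P|+4\theta pM\bigr).
\]
\end{lemma}

\begin{proof}
Condition on $J_0=J\setminus P$, and let $F$ be a value of $J\cap P$ for which the event holds. For each $e\in F$, choose $W_e\in\cW_e$ with $W_e\subseteq J_0\cup F$, and join $e$ to the elements of $W_e\cap F$. This defines a graph on $F$ with at most $2|F|$ edges. By Theorem~\ref{thm:turan}, it has an independent set $T$ with $|T|\ge|F|/5$. Put $S=F\setminus T$. Then $|S|\le4|T|$, and $W_e\subseteq J_0\cup S$ for all $e\in T$. Since $C$ is monotone,
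\begin{equation}\label{eq:ST}
T\subseteq C(J_0\cup S)\qquad\text{and}\qquad|C(J_0\cup S)|\le\theta^5M.
\end{equation}
Let $q=p/(1-p)\le2p$. As $\theta^{|S|-4|T|}\ge1$, the probability that $J\cap P=F$ is
\[
(1-p)^{|P|}q^{|S|+|T|}\le e^{-p|P|}(\theta q)^{|S|}(\theta^{-4}q)^{|T|}.
\]
The pair $(S,T)$ determines $F$. Summing over all $S\subseteq P$ and $T$ that satisfy~\eqref{eq:ST}, first over $T$ and then over $S$, bounds the conditional probability of the event by
\[
e^{-p|P|}(1+\theta q)^{|P|}(1+\theta^{-4}q)^{\theta^5M}\le\exp\bigl(-p|P|+2\theta qM\bigr).\qedhere
\]
\end{proof}

Say that a $k$-set $I$ has \emph{type} $(x,y)$ if $|\pi_R(I)|=(1-x)k$ and $|\pi_B(I)|=(1-y)k$. Write $t_+=\max\{t,0\}$, and define
\[
f(x,y)=1-x-y+\tfrac12x(x-\rho)_++\tfrac12y(y-\rho)_+.
\]

\begin{lemma}\label{lem:fixed}
Fix $\pi_R$ and $\pi_B$, and let $I$ be a $k$-set of type $(x,y)$. Then, over the choice of $H$,
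\[
\p(I\text{ is independent and }\cD\text{ holds})\le\exp\bigl(-pk^2f(x,y)_++O(k\ell^{4/5})\bigr).
\]
\end{lemma}

\begin{proof}
We may assume that $f(x,y)>0$. Choose $A,B\subseteq I$ so that $\pi_R$ maps $A$ bijectively onto $\pi_R(I)$, and $\pi_B$ maps $B$ bijectively onto $\pi_B(I)$. Thus $|I\setminus A|=xk$ and $|I\setminus B|=yk$.

A \emph{pattern} consists of disjoint sets $X_1,\dots,X_L\subseteq I\setminus A$ and disjoint sets $Y_1,\dots,Y_L\subseteq I\setminus B$, all of size at most $\rho k$. There are at most $(L+1)^{2k}=e^{O(k\log\ell)}$ patterns. Given a pattern, a pair in $I$ is \emph{split} if it lies inside none of these $2L$ sets. We say that $H$ \emph{fits} the pattern if at most $16k^2/\ell$ split pairs are closed. If $\cD$ holds, then $H$ fits some pattern, by Lemma~\ref{lem:parts} applied in both colors. It therefore suffices to fix a pattern and prove the stated bound for the event that $I$ is independent and $H$ fits this pattern.

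Let
\[
P=\{\pi_R(u)\pi_R(v):uv\text{ is a split pair in }A\}\cup\{\pi_B(u)\pi_B(v):uv\text{ is a split pair in }B\}.
\]
This set does not depend on $H$. Each $e\in P$ comes from a unique split pair, which we call its \emph{lift}, and each split pair is the lift of at most two elements of $P$. The set $A$ avoids every $X_i$, so a pair in $A$ is split unless it lies inside some $Y_i$. The number of pairs inside the $Y_i$ is at most $\frac12\sum_i|Y_i|^2\le\frac12k^2y\min\{y,\rho\}$. Together with the symmetric count for $B$, this gives
\begin{equation}\label{eq:P}
|P|\ge\frac{k^2}2\Bigl((1-x)^2+(1-y)^2-x\min\{x,\rho\}-y\min\{y,\rho\}\Bigr)-k=k^2f(x,y)-k.
\end{equation}

We apply Lemma~\ref{lem:count} with $\Omega=\binom{V_R}2\cup\binom{V_B}2$ and $J=E(H)$. For $e\in P$ with lift $uv$, let $\cW_e$ consist of the sets
\[
\{z\pi_c(u),\,z\pi_c(v)\}\qquad\text{with }c\in\{R,B\}\text{ and }z\in V_c\setminus\{\pi_c(u),\pi_c(v)\}.
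\]
None of these sets contains $e$, and $e\in C(J)$ exactly when the lift of $e$ is closed. If $I$ is independent, then $J\cap P\subseteq C(J)$, by the definition of $G$. If $H$ fits the pattern, then $|C(J)|\le32k^2/\ell$. Taking $M=k^2$ and $\theta=2\ell^{-1/5}$, we find that both happen with probability at most
\[
\exp\bigl(-p|P|+8pk^2\ell^{-1/5}\bigr).
\]
The lemma follows from~\eqref{eq:P}, since $pk=O(\ell)$.
\end{proof}

It remains to count the sets of each type.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a $k$-set $I$, and reveal $\pi_R$ on $I$ one vertex at a time. Each vertex repeats an earlier value with conditional probability at most $k/m$. So there are exactly $xk$ repeats with probability at most $2^k(k/m)^{xk}$, and the same holds independently for $\pi_B$. We have $k/m=n^{-1/2+o(1)}$ and $\binom nk\le(en/k)^k\le n^{k/2}$. Hence the expected number of $k$-sets of type $(x,y)$ is at most
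\[
\binom nk4^k\left(\frac km\right)^{(x+y)k}\le\exp\left(\bigl(1-x-y+o(1)\bigr)\frac{k\log n}2\right),
\]
uniformly in $x$ and $y$. There are at most $k^2$ types, and $pk\ge\frac{1+\eps}2\log n$. Lemma~\ref{lem:fixed} now gives
\begin{equation}\label{eq:final}
\p\bigl(\alpha(G)\ge k\text{ and }\cD\text{ holds}\bigr)\le k^2\exp\left(\Bigl(\max_{[0,1]^2}\Phi+o(1)\Bigr)\frac{k\log n}2\right),
\end{equation}
where
\[
\Phi(x,y)=1-x-y-(1+\eps)f(x,y)_+.
\]

The function $\Phi$ is negative on all of $[0,1]^2$. This is clear if $x+y>1$. If $x+y<1$, it follows from $f(x,y)\ge1-x-y>0$. If $x+y=1$, then $\max\{x,y\}\ge\frac12>\rho$, so $f(x,y)>0$. As $\Phi$ is continuous and does not depend on $n$, its maximum is a negative constant, and the right-hand side of~\eqref{eq:final} is $o(1)$.

By Lemma~\ref{lem:typical}, the triangle-free graph $G$ therefore satisfies $\alpha(G)\le k-1<(1+\eps)\sqrt{n\log n}$ with probability $1-o(1)$.
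\end{proof}

\section{Conclusion}

The last step shows where the constant comes from. Sets with $x+y<1$ are numerous, and we exclude them using $pk>\frac12\log n$. For sets with $x+y=1$, the gain comes instead from $pn<\frac k2$, which prevents a single neighborhood $N_z$ from covering half of the set. These two conditions are compatible exactly when $k>\sqrt{n\log n}$. So no other choice of $p$ improves the constant in this argument, which is consistent with the conjecture in~\cite{CJMS}.

The two main lemmas use little about the construction. Lemma~\ref{lem:sample} needs only small fibers and property~(c), and Lemma~\ref{lem:count} is a statement about arbitrary random subsets. They may therefore also shorten other arguments based on overlaid blow-ups.

\appendix
\section{Inequalities}

These are the two outside results used in the proof; see~\cite{FK} and~\cite{AS}, respectively.

\begin{theorem}[Chernoff's bound]\label{thm:chernoff}
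If $X$ is a binomial random variable with mean $\mu$ and $0<\eta\le1$, then
\[
\p\bigl(X\ge(1+\eta)\mu\bigr)\le e^{-\eta^2\mu/3}.
\]
\end{theorem}

\begin{theorem}[Tur\'an's theorem]\label{thm:turan}
A graph with $t$ vertices and at most $dt/2$ edges has an independent set of size at least $t/(d+1)$.
\end{theorem}

\end{document}
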